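# LARGE DEVIATIONS AND EXACT ASYMPTOTICS FOR TRAPPED PATH-REPELLENT BROWNIAN MOTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Hartree model of Adams, Bru and König, in which $N$ trapped Brownian paths of length $\beta$ repel each other. We prove a large deviation principle for the occupation measures as $\beta\to\infty$, without continuity assumptions and for an arbitrary repulsive singularity. For impenetrable cores, the Hartree energy has to be modified by a connectivity constraint; this corrects the original statement.

For soft cores and the Dirac interaction we go beyond the logarithmic scale. We evaluate the partition function up to a factor $1+o(1)$ and show that the path measures converge to a mixture of products of diffusions. The minimizers need not be unique, isolated or nondegenerate. The one condition on the singularity is automatic in dimensions two and three. We show that it is necessary for a bounded prefactor, and that for power laws it marks the transition to stretched exponential prefactors.

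## 1. Introduction and results

### 1.1. Introduction and motivation

The Hartree model was introduced in [1] as a positive-temperature counterpart of the product ansatz for trapped repellent particles. The main result on it, Theorem 1.7 of [1], is a large deviation principle for the $N$ occupation measures, with the Hartree energy as rate function. It requires continuous potentials and, for soft cores, a Green's function condition. Among the locally integrable powers $r^{-\gamma}$, $\gamma<d$, that condition admits only $\gamma<2$; see Remark 1.8 of [1].

The corresponding formula for the free energy under Dirac interaction was conjectured in [1] and proved by Adams, Mukherjee and Vogel [2]. Large deviations for Brownian intersection measures were established in [13, 15]. All these results are on the logarithmic scale. They do not decide whether the transformed path measures converge, or how they distribute their mass over the minimizers.

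We first prove a large deviation principle for the whole class of potentials defined in [1], without the additional hypotheses (Theorem 1.2). We then obtain the exact asymptotics and the limit of the path measures (Theorem 1.4), and show that the condition we use on the singularity cannot be dropped (Theorem 1.5).

Laplace approximations for smooth functionals of occupation measures go back to Kusuoka and Tamura [14] and to Bolthausen, Deuschel and Tamura [7]. Degenerate maxima for independent summands were studied in [6], and a mixture limit for one path with Coulomb self-attraction was found in [8]. For gases of point particles with singular mean-field interaction, square integrability of the kernel and Carleman–Fredholm determinants play a similar role to the one they play here; see [9, 10, 17].

We borrow the Gaussian transform familiar from Curie–Weiss models [11] and the theory of Laplace integrals with analytic phase [4, 5]. The main new ingredient is Proposition 3.3. It states that a penalty of finite rank makes the singular, indefinite interaction exponentially integrable, uniformly in $\beta$.

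Section 2 contains the proof of Theorem 1.2. Section 3 provides the fluctuation estimates, and Sections 4 and 5 prove Theorems 1.4 and 1.5.

### 1.2. The model and the variational problem

Fix $d\ge2$ and $N\ge2$. Let $D\subset\mathbb R^d$ be open and connected. The *trap* $W$ is nonnegative and locally integrable on $D$, equals $\infty$ off $D$, and tends to $\infty$ as $|x|\to\infty$.

The *pair potential* $v:[0,\infty)\to[0,\infty]$ is measurable and bounded near infinity. Potentials that are only bounded from below are included by adding a constant. Put
$$a_*=\inf\{r\ge0: v\text{ is locally integrable on }(r,\infty)\}.$$

**Definition 1.1.** We call $v$ *soft-core* if $v(|\cdot|)\in L^1_{\rm loc}(\mathbb R^d)$. We call $v$ *impenetrable* if $a_*>0$, or if $d=2$ and $v$ is not soft-core.

If $v$ is soft-core and $d\le3$, we allow a Dirac term of strength $\lambda\ge0$. Otherwise $\lambda=0$. We write $V$ for the measure $v(|x|)dx+\lambda\delta_0$ and for convolution with it.

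Let $B^{(1)},\dots,B^{(N)}$ be Brownian motions with generator $\Delta$, independent given their starting points. Let $\mu_\beta=(\mu^{(1)}_\beta,\dots,\mu_\beta^{(N)})$ be their normalized occupation measures on $[0,\beta]$. Define
$$H_\beta=\beta\sum_i\langle W,\mu^{(i)}_\beta\rangle,\qquad K_\beta=\beta Q(\mu_\beta),\qquad Q(\mu)=\sum_{i<j}\langle\mu_i,V\mu_j\rangle,$$
$$Z_\beta=\mathbb E[e^{-H_\beta-K_\beta}],\qquad d\widehat{\mathbb P}_\beta=Z_\beta^{-1}e^{-H_\beta-K_\beta}\,d\mathbb P .$$
We set $H_\beta=\infty$ if a motion has left $D$. This is automatic if $D$ has a Lipschitz boundary. For $d\le 3$, the image of $\mu_\beta^{(i)}\otimes\mu_\beta^{(j)}$ under $(x,y)\mapsto x-y$ has a continuous density $\alpha^{(i,j)}_\beta$ [12], and the Dirac term means $\lambda\alpha_\beta^{(i,j)}(0)$.

The joint initial law $\nu$ has compact support in $D^N$. Unless $v$ is soft-core, we require $|x_i-x_j|>a_*$ for $i\ne j$ on $\operatorname{supp}\nu$. We also assume that
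$$\text{almost surely, }H_t+K_t<\infty\text{ for some }t>0.\tag{1.1}$$
By Blumenthal's law, this only discards starting points at which the weight vanishes.

Let $\mathcal H$ be the space of $\varphi\in H^1_0(D)$ with $\|\varphi\|_{\mathcal H}^2=\|\varphi\|_{H^1}^2+\langle W,\varphi^2\rangle<\infty$. It embeds compactly in $L^2$. Put $J(\mu)=\|\nabla\varphi\|_2^2+\langle W,\varphi^2\rangle$ if $\mu=\varphi^2dx$ with $0\le\varphi\in\mathcal H$, and $J(\mu)=\infty$ otherwise. The Hartree energy and its minimum are
$$\mathcal E(\mu)=\sum_iJ(\mu_i)+Q(\mu),\qquad N\chi=\min\mathcal E .$$
By Fatou's lemma, $\mathcal E$ has compact level sets in the weak topology of $\mathcal M_1(\mathbb R^d)^N$.

### 1.3. Large deviations

We call $\mu$ *accessible* if there are compact connected sets $\Gamma_i\subset D$ such that

- $\operatorname{supp}\mu_i\subset\Gamma_i$ for every $i$;
- $\Gamma_1\times\dots\times\Gamma_N$ meets $\operatorname{supp}\nu$;
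- $\operatorname{dist}(\Gamma_i,\Gamma_j)>a_*$ for $i\ne j$, unless $v$ is soft-core.

Let $\overline{\mathcal E}$ be the lower semicontinuous envelope of the function that equals $\mathcal E$ on accessible tuples and $\infty$ elsewhere. Then $\overline{\mathcal E}\ge\mathcal E$, its level sets are compact, and its minimum is finite.

**Theorem 1.2 (Large deviations for general potentials).**

(i) *$\lim_{\beta\to\infty}\beta^{-1}\log Z_\beta=-\min\overline{\mathcal E}$.*

(ii) *Under $\widehat{\mathbb P}_\beta$, the tuple $\mu_\beta$ satisfies a large deviation principle with speed $\beta$ and rate function $\overline{\mathcal E}-\min\overline{\mathcal E}$.*

(iii) *If $v$ is not impenetrable, then $\overline{\mathcal E}=\mathcal E$.*

**Remark 1.3.** For impenetrable cores, $\overline{\mathcal E}$ cannot in general be replaced by $\mathcal E$, contrary to the statement in [1]. Let $N=2$ and $v=\infty\,1_{[0,1]}$. Let $W=0$ on
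$$D=B_\ell(0)\cup\{(x_1,x'):0<x_1<\ell+10,\ |x'|<1/4\},$$
and start the motions at $(\ell+3,0)$ and $(\ell+6,0)$. The second motion cannot pass the starting point of the first, so it stays in the tube. Hence $Z_\beta\le Ce^{-4\pi^2\beta}$, whereas $\chi=O(\ell^{-2})$.

The gap in [1] is in Section 2.2, where the motions are confined to sets that need not be connected or contain the starting points.

### 1.4. Exact asymptotics

In this section, and in Sections 3–5, $v$ is soft-core and $W$ is locally bounded on $D$. Let $\mathfrak M$ be the set of tuples $h=(h_1,\dots,h_N)$ of nonnegative functions such that $h^2=(h_1^2,\dots,h_N^2)$ minimizes $\mathcal E$.

For $h\in\mathfrak M$, the function $h_i$ is the ground state of $-\Delta+W+U_i$, where $U_i=\sum_{j\ne i}Vh_j^2\ge0$. Its eigenvalue is at most $N\chi$. Thus $h_i\le e^{N\chi}e^{\Delta}h_i$ is bounded, and there is $M_0$ such that
$$\|U_i\|_\infty\le M_0-1\qquad\text{for all }h\in\mathfrak M\text{ and all }i.\tag{1.2}$$

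Let $L_i$ be this operator minus its lowest eigenvalue. Let $R_i$ be the inverse of $L_i$ on $h_i^\perp$, with $R_ih_i=0$. Define an operator $\mathcal K_h$ on $L^2(D)^N$ by
$$(\mathcal K_h)_{ij}=1_{\{i\ne j\}}A_i^*VA_j,\qquad A_i=\sqrt2\,h_iR_i^{1/2}.\tag{1.3}$$
Then $1+\mathcal K_h$ is the normalized second variation of the energy. We call $h$ *nondegenerate* if it is injective.

Write $h^\otimes=h_1\otimes\dots\otimes h_N$. Let $\mathbb P^h_x$ be the law of $N$ independent ground state diffusions, with generators $-h_i^{-1}L_ih_i$, started at $x$. Let $\mathbb P^h$ be the corresponding law with initial distribution $h^\otimes\nu/\langle\nu,h^\otimes\rangle$.

Our condition on the singularity is
$$\int_0^1\Big(\int_{|x|<r}v(|x|)\,dx\Big)^2r^{3-d}\,dr<\infty.\tag{1.4}$$
It always holds for $d\le3$, and it follows from the Green's function condition of [1]. For $v(r)=r^{-\gamma}$ with $\gamma<d$, it means $\gamma<d/2+2$.

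**Theorem 1.4 (Exact asymptotics and convergence of the path measures).** *Assume* (1.4).

(i) *There are $c_*\in(0,\infty)$, a rational $\theta\ge0$ and an integer $m\ge0$ such that*
$$Z_\beta=(c_*+o(1))\,\beta^\theta(\log\beta)^m\,e^{-\beta N\chi}.$$

(ii) *There is a probability measure $\varpi$ on $\mathfrak M$ such that*
$$\lim_{\beta\to\infty}\widehat{\mathbb E}_\beta[F(\mu_\beta)Y]=\int_{\mathfrak M}\varpi(dh)\,F(h^2)\,\mathbb E^h[Y]$$
*for every bounded continuous $F$ and every bounded measurable function $Y$ of the paths on a fixed finite time interval.*

(iii) *We have $\theta=m=0$ if and only if all minimizers are nondegenerate. In that case $\mathfrak M$ is finite, $c_*=\sum_hc_h$ and $\varpi(\{h\})=c_h/c_*$, where*
$$c_h=\langle\nu,h^\otimes\rangle\,\|h^\otimes\|_1\,\det{}_2(1+\mathcal K_h)^{-1/2}.$$

Here $\det_2(1+\mathcal K)=\prod_n(1+k_n)e^{-k_n}$, the product being over the eigenvalues of the Hilbert–Schmidt operator $\mathcal K$ [16].

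**Theorem 1.5 (Stronger singularities).** *Assume that the starting points are almost surely distinct.*

(i) *If* (1.4) *fails, then $e^{\beta N\chi}Z_\beta\to\infty$. Hence $e^{\beta N\chi}Z_\beta$ is bounded if and only if* (1.4) *holds and all minimizers are nondegenerate.*

(ii) *If $v(r)=r^{-\gamma}$ with $d/2+2<\gamma<d$, then for some $c>0$ and all large $\beta$,*
$$e^{\beta N\chi}Z_\beta\ge\exp\big(c\beta^{(2\gamma-d-4)/(d-4)}\big).$$

We do not determine the exact order of the prefactor when (1.4) fails or when $v$ is not soft-core.

### 1.5. Preliminaries

We write $\|\cdot\|_{-s}$ for the norm of $H^{-s}(\mathbb R^d)$ and $G$ for the kernel of $(1-\Delta)^{-1}$. Let $\kappa_\varepsilon$ be a smooth radial mollifier supported in $B_\varepsilon(0)$, and put $u_\varepsilon=u*\kappa_\varepsilon$.

Suppose $u$ is an integrable function plus $\lambda\delta_0$. Then the interaction with kernel $u_\varepsilon$ converges in probability to the one with kernel $u$, provided that the function is bounded or that one of the two motions has uniformly bounded one-time densities.

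For soft-core $v$ we write $V=u+b$, where $u$ is the restriction of $V$ to a large ball and $b$ is a bounded function. We have $\|u\|_{-2}^2=\langle u,G*G*u\rangle$. The average of $G*G(x-y)$ over $|x|=r$, $|y|=r'$ is comparable, for bounded radii, to $1+\int_{(r\vee r')\wedge1}^1t^{3-d}dt$. By Fubini's theorem, (1.4) is therefore equivalent to $u\in H^{-2}$.

We use quasi-continuous versions of $H^1$ functions and two facts from [3]. First, quasi-every (q.e.) point is a Lebesgue point. Second, for open $O$, a function $\varphi\in H^1$ belongs to $H_0^1(O)$ if and only if it vanishes q.e. off $O$.

If $0\le\varphi\in H_0^1(O)$ and $0\le g_n\in C_c^\infty(O)$ converge to $\varphi$ in $H^1$, then so do the functions $\varphi\wedge g_n$. Replacing the square roots of the densities of $\mu$ by such minorants and normalizing, we obtain $\mu^n\to\mu$ with $\limsup\mathcal E(\mu^n)\le\mathcal E(\mu)$. We refer to this as *shrinking*.

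The next lemma is where we use that the singularity is repulsive.

**Lemma 1.6.** *For $M,\eta>0$ there is $\delta>0$ with the following property. If $f,f'$ are bounded, $f\ge\max(-M,f')$ and $\|f'\|_{-1}\le\delta$, then $\langle f,\varphi^2\rangle\ge-\eta\|\varphi\|_{H^1}^2$ for all $\varphi\in H^1$.*

*Proof.* Assume $\varphi\ge0$ and $\|\varphi\|_2=1$. Write $\varphi^2=(\varphi\wedge n)^2+(\varphi^2-n^2)_+$. The first term has $H^1$ norm at most $2n\|\varphi\|_{H^1}$. By the Gagliardo–Nirenberg inequality, the second has integral at most $n^{-4/d}\int\varphi^{2+4/d}\le Cn^{-4/d}\|\varphi\|_{H^1}^2$. Hence
$$\langle f,\varphi^2\rangle\ge-(2n\delta+CMn^{-4/d})\|\varphi\|_{H^1}^2.$$
Choose first $n$ and then $\delta$. ∎

**Lemma 1.7.** *Let $\Phi\ge0$ be real analytic on an open set $\Omega\subset\mathbb R^r$, with nonempty compact zero set $\mathcal A$. There are a rational $\theta\ge0$, an integer $m\ge0$ and a finite nonzero measure $\sigma$ on $\mathcal A$ such that*
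$$\beta^{r/2-\theta}(\log\beta)^{-m}\int fe^{-\beta\Phi}\,da\to\int f\,d\sigma,\qquad f\in C_c(\Omega).$$

*Proof.* We use the following consequence of resolution of singularities ([5]; [4], Chapter 7). For $f\in C_c^\infty(\Omega)$, the integral has an asymptotic expansion in the functions $\beta^{-q}(\log\beta)^m$, where $0\le m<r$ and $q$ runs through a discrete set of positive rationals.

Take $f_0\ge0$ equal to one near $\mathcal A$. Its integral is at least $c\beta^{-r/2}$, so its leading term defines $\theta\ge0$ and $m$. The integral of any other $f$ is bounded by $\|f\|_\infty$ times that of $f_0$, up to an exponentially small error. Thus the limit exists for smooth $f$ and defines a positive measure on $\mathcal A$. Uniform approximation finishes the proof. ∎

## 2. Large deviations: Proof of Theorem 1.2

Put $\mathsf P_\beta=e^{-H_\beta-K_\beta}\mathbb P$. Parts (i) and (ii) follow from the large deviation bounds for $\mathsf P_\beta(\mu_\beta\in\cdot)$ with rate $\overline{\mathcal E}$. Whenever we use independence, we first condition on the starting points.

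Since $\mathsf P_\beta(\mu_\beta^{(i)}(B_R^c)>\delta)\le\exp(-\beta\delta\inf_{B_R^c}W)$, these measures are exponentially tight. For the upper bound it therefore suffices to estimate the *local rate* at each point, that is, the supremum over its neighborhoods $O$ of $-\limsup\beta^{-1}\log\mathsf P_\beta(O)$.

### 2.1. The upper bound with rate $\mathcal E$

For bounded $U$, let $e(U)=\inf_\mu\{J(\mu)+\langle U,\mu\rangle\}$ be the bottom of the spectrum of $-\Delta+W+U$. If $U\ge-M$, then for one motion and $\beta\ge1$,
$$\mathbb E_x\big[e^{-\int_0^\beta(W+U)(B_s)ds}\big]\le C_M\big(\beta^de^{-(\beta-1)e(U)}+e^{-\beta^2}\big).\tag{2.1}$$
To see this, distinguish whether $|B_\beta-x|\le\beta^2$. On that event use the $L^2$ bound on the heat kernel at time one and the spectral theorem. The same bound holds for $W=0$ and $D=\mathbb R^d$.

As $J$ is convex and lower semicontinuous, $J(\mu)=\sup_{U\in C_b}\{e(U)-\langle U,\mu\rangle\}$. Chebyshev's inequality now shows that the local rate under $e^{-H_\beta}\mathbb P$ is at least $\sum_iJ(\mu_i)$.

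Fix $n$. In this section only, let $u=(v(|\cdot|)\wedge n)1_{B_n(0)}+\lambda\delta_0$, so that $u\le V$ and $u\in H^{-2}$. The functional
$$Q_{n,\varepsilon}(\mu)=\sum_{i<j}\langle\mu_i,(u_\varepsilon*\mu_j)\wedge n\rangle$$
is bounded and continuous. We claim that for every $\eta>0$,
$$\lim_{\varepsilon\downarrow0}\limsup_{\beta\to\infty}\frac1\beta\log\mathbb P\big(Q(\mu_\beta)<Q_{n,\varepsilon}(\mu_\beta)-\eta\big)=-\infty.\tag{2.2}$$

By Itô's formula, $\beta|z|^2\widehat{\mu}^{(j)}_\beta(z)$ is the sum of a term of modulus at most $2$ and a martingale whose real and imaginary parts have quadratic variation at most $2|z|^2\beta$. Using the trivial bound for $|z|\le1$, we get
$$\mathbb E\exp\big(c\beta(1+|z|^2)|\widehat\mu^{(j)}_\beta(z)|^2\big)\le e^{C\beta},\qquad\beta\ge1.\tag{2.3}$$
Let $w=u_{\varepsilon'}-u_\varepsilon$ with $\varepsilon'<\varepsilon$. Jensen's inequality for the probability measure proportional to $|\widehat w(z)|^2(1+|z|^2)^{-2}dz$ gives
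$$\mathbb P(\|w*\mu_\beta^{(j)}\|_{-1}>\delta)\le\exp\big(C\beta-c\beta\delta^2/\|w\|_{-2}^2\big).\tag{2.4}$$

The function $f=u_{\varepsilon'}*\mu_\beta^{(j)}-(u_\varepsilon*\mu_\beta^{(j)})\wedge n$ satisfies $f\ge\max(-n,w*\mu^{(j)}_\beta)$. Given $p>0$, Lemma 1.6 provides $\delta$ such that $-\Delta+pf\ge-1$ outside the event in (2.4). Condition on the $j$th motion and apply (2.1) with $W=0$. We find that $\mathbb P(\langle f,\mu_\beta^{(i)}\rangle<-\eta)$ is at most $e^{-\beta(p\eta-1)+o(\beta)}$ plus the right-hand side of (2.4), uniformly in $\varepsilon'$. Let $\varepsilon'\downarrow0$, $\beta\to\infty$, $\varepsilon\downarrow0$ and $p\to\infty$, in this order. This proves (2.2).

Hence the local rate at $\mu$ is at least $\sum_iJ(\mu_i)+\liminf_{\varepsilon\downarrow0}Q_{n,\varepsilon}(\mu)$. If $\sum_iJ(\mu_i)<\infty$, the last term equals $\sum_{i<j}\langle\mu_i,(u*\mu_j)\wedge n\rangle$, which increases to $Q(\mu)$ as $n\to\infty$. So the local rate is at least $\mathcal E(\mu)$.

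### 2.2. The upper bound, impenetrable case

**Lemma 2.1.** *If $v$ is impenetrable, then almost surely on $\{K_\beta<\infty\}$ the ranges $B^{(i)}[0,\beta]$ have mutual distances greater than $a_*$.*

*Proof.* Let $B,B'$ be two of the motions.

*The case $a_*>0$.* Here $v$ is not integrable on any neighborhood of $a_*$. For fixed $t$ and given $B'$, the process $s\mapsto|B_s-B'_t|$ is a Bessel process. Its local time is continuous in the level and positive in the interior of its range. Hence $\int_0^\beta v(|B_s-B_t'|)ds=\infty$ almost surely if this process takes values on both sides of $a_*$. By Fubini's theorem this holds for almost all $t$ simultaneously, and likewise with $s$ and $t$ interchanged.

Suppose $|B_s-B'_t|<a_*$ for some $s,t>0$, which we may take rational. Almost surely $|B_s-B'_0|\ne a_*$, and $|B_0-B_0'|>a_*$. By continuity, either an open set of horizontal lines or an open set of vertical lines in $[0,\beta]^2$ carries values on both sides of $a_*$. Thus $K_\beta=\infty$.

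It remains to exclude that the minimal distance equals $a_*$. It would then also be the minimum over $[s,\beta]\times[0,\beta]$, or over the transposed rectangle, for some rational $s>0$. This has probability zero, since $B_s$ has a density given $B'$ and the later increments, and positive level sets of a distance function are Lebesgue null.

*The case $a_*=0$ and $d=2$.* Since $K_\beta\ge\beta\int v(|z|)\alpha_\beta(z)dz$ and $\alpha_\beta$ is continuous, it suffices to show that $\alpha_\beta(0)>0$ if the paths meet. Fix $B'$ and let $\mathfrak m_I$ be its unnormalized occupation measure on a time interval $I$. The path is Hölder continuous of every order below $1/2$. Also $\mathfrak m_{[0,\beta]}(B_r(z))\le Cr$, because its first coordinate has bounded local time. Thus, for $y=B'_t$ and an interval $I\ni t$ of small length $\ell$,
$$G*\kappa_\varepsilon*\mathfrak m_I(y)\ge c\ell\log\tfrac1\ell,\qquad\|G*\kappa_\varepsilon*\mathfrak m_I\|_\infty\le C\ell\log\tfrac1\ell\qquad(\varepsilon<\ell).$$

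Start $B$ at $y$, and let $\zeta$ be an independent exponential time. Kac's second moment formula and the Paley–Zygmund inequality give
$$\mathbb P_y\Big(\limsup_{\varepsilon\downarrow0}\int_0^\zeta\kappa_\varepsilon*\mathfrak m_I(B_s)ds>0\Big)\ge c,$$
uniformly in $\ell$. Let $\ell\downarrow0$ and recall that $B$ does not return to $y$. It follows that $\limsup_\varepsilon\int_0^\delta\kappa_\varepsilon*\mathfrak m_{[0,\beta]}(B_s)ds>0$ with probability at least $c$, for every $\delta>0$. By Blumenthal's law this probability is one. Now apply the strong Markov property at the time when $B$ first hits $B'[0,\beta]$, which is almost surely different from $\beta$. ∎

Let $\mathcal C$ be the space of closed sets that meet a fixed closed ball containing all starting points. It is compact under locally uniform convergence of distance functions. Let $\Sigma\subset\mathcal M_1(\mathbb R^d)^N\times\mathcal C^N$ be the closure of the set of pairs $(\mu,\Gamma)$ appearing in the definition of accessibility. By Lemma 2.1, the pair formed by $\mu_\beta$ and the ranges lies in $\Sigma$, $\mathsf P_\beta$-almost everywhere.

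We show that the local rate of this pair at $(\mu,\Gamma)\in\Sigma$ is at least $\overline{\mathcal E}(\mu)$. By Section 2.1 we may assume $\mathcal E(\mu)<\infty$. Write $\mu_i=\varphi_i^2dx$, and note that $\operatorname{supp}\mu_i\subset\Gamma_i$. Put
$$O_i=\{x\in D:\operatorname{dist}(x,\Gamma_j)>a_*\text{ for all }j\ne i\}.$$

*Step 1: if $\varphi_i\in H_0^1(O_i)$ for all $i$, then $\overline{\mathcal E}(\mu)=\mathcal E(\mu)$.* After shrinking, the supports $S_i$ are compact subsets of $O_i\cap\Gamma_i$. Choose $\varepsilon>0$ such that $\operatorname{dist}(S_i,\Gamma_j)\ge a_*+4\varepsilon$ for $j\ne i$, and such that the closed $\varepsilon$-neighborhood $S_i^\varepsilon$ lies in $D$.

Let $\Gamma^n\to\Gamma$ be sets as in the definition of accessibility. For large $n$, each point of $S_i$ is within $\varepsilon$ of $\Gamma_i^n$, and $\operatorname{dist}(S_i,\Gamma_j^n)\ge a_*+3\varepsilon$. The sets $\Gamma_i^n\cup S_i^\varepsilon$ are then connected and have mutual distances greater than $a_*$. So the shrunken tuples are accessible.

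*Step 2: if $a_*>0$, the hypothesis of Step 1 holds.* The function $\varphi_i$ vanishes almost everywhere on each ball $B_{a_*}(y)$ with $y\in\Gamma_j$. It therefore vanishes at every Lebesgue point in the closure of such a ball, and hence q.e. off $O_i$.

*Step 3: if $a_*=0$, $d=2$ and the hypothesis fails, the local rate is infinite.* There are $i\ne j$ and a compact $S\subset\Gamma_j$ on which $\varphi_i$ does not vanish q.e. Let $S^\varepsilon$ be its open $\varepsilon$-neighborhood. Then $\mu_i(S^\varepsilon)/\varepsilon^2$ is unbounded as $\varepsilon\downarrow0$. Otherwise the functions $\varphi_i\cdot[(2\operatorname{dist}(\cdot,S)/\varepsilon-1)_+\wedge1]$ would be bounded in $H^1_0(\mathbb R^2\setminus S)$ and converge to $\varphi_i$ in $L^2$.

The set $\Gamma_j$ is not a point. So for small $\varepsilon$, on a small neighborhood of $(\mu,\Gamma)$, the $j$th path crosses every annulus $\{2\varepsilon<|x-y|<3\varepsilon\}$ with $y\in S$. By Lemma 2.1, the $i$th path makes no loop around any of these annuli. From any point of $S^\varepsilon$, it makes such a loop within time $\varepsilon^2$ with probability at least a universal $p>0$.

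On a sufficiently small neighborhood we also have $\mu_\beta^{(i)}(S^\varepsilon)\ge\mu_i(S^\varepsilon)/2$. By the strong Markov property, its mass is at most
$$(1-p)^{\beta\mu_i(S^\varepsilon)/(2\varepsilon^2)-1}.$$
This proves Step 3, and with it the upper bound with rate $\overline{\mathcal E}$.

### 2.3. The lower bound

Let $v$ be arbitrary. It suffices to show that $\liminf\beta^{-1}\log\mathsf P_\beta(\mu_\beta\in O)\ge-\mathcal E(\mu)$ for every accessible $\mu$ of finite energy and every open $O\ni\mu$.

Choose connected open neighborhoods $D_i\Subset D$ of the $\Gamma_i$ with $V(D_i-D_j)<\infty$ for $i\ne j$. Then $\nu(D_1\times\dots\times D_N)>0$. Truncate and mollify the square root of the density of $\mu_i$, add a small positive multiple of the principal Dirichlet eigenfunction of $D_i$, and normalize. The resulting $\psi_i$ can be chosen such that $\psi^2\in O$ and $\mathcal E(\psi^2)$ is arbitrarily close to $\mathcal E(\mu)$.

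The function $f_i=\Delta\psi_i/\psi_i$ is bounded on $D_i$. Moreover, $\psi_i$ is the ground state of $-\Delta+f_i$ on $D_i$, with eigenvalue zero, and $\langle f_i,\psi_i^2\rangle=-\|\nabla\psi_i\|_2^2$. For $x\in\prod_iD_i$, the ground state transform gives
$$\mathbb E_x[e^{-H_\beta-K_\beta};\mu_\beta\in O]\ge c(x)\,\mathbb E^\psi_x\big[e^{\beta\sum_i\langle f_i,\mu_\beta^{(i)}\rangle-H_\beta-K_\beta};\mu_\beta\in O\big].$$
Under $\mathbb P_x^\psi$ the motions are ergodic. Their densities at times $s\ge t>0$ are uniformly bounded and converge uniformly to $\psi_i^2$.

Fix $\delta>0$. By (1.1) and ergodicity, for suitable $t,n$ and all large $\beta$, the event
$$E=\Big\{H_t+K_t\le n,\ \mu_\beta\in O,\ \sum_i\langle f_i,\mu^{(i)}_\beta\rangle\ge-\sum_i\|\nabla\psi_i\|_2^2-\delta\Big\}$$
has probability at least $1-\delta$. The density bounds give
$$\mathbb E^\psi_x[H_\beta+K_\beta;E]\le\beta\Big(\sum_i\langle W,\psi_i^2\rangle+Q(\psi^2)\Big)+o(\beta).$$
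Apply Jensen's inequality conditionally on $E$ and let $\delta\downarrow0$. This gives the lower bound $-\mathcal E(\psi^2)$ for each such $x$. Fatou's lemma allows us to integrate over $x$.

### 2.4. Identification of the rate function

It remains to prove (iii). Together with Section 2.1, this also gives the upper bound in the remaining cases. For soft-core $v$, shrinking suffices. So let $d\ge3$ and $a_*=0$, with $v(|\cdot|)$ not integrable at the origin.

Let $\mu=\varphi^2$ have finite energy. After shrinking, the $\varphi_i$ are bounded with compact support in $D$. The function $z\mapsto\int\varphi_i^2(x)\varphi_j^2(x+z)dx$ is continuous, so it must vanish at zero. Thus $\varphi_i\varphi_j=0$ q.e.

Choose an open set of small capacity off which all $\varphi_i$ are continuous and all these products vanish. Let $\vartheta\in H^1$ have small norm, take values in $[0,1]$, and equal one on this set. The minorants $(\varphi_i-\delta)_+(1-\vartheta)$ approximate $\varphi_i$ in $H^1$ and have disjoint compact supports. We may therefore assume that $\varphi_i\in H_0^1(O_i)$, where the $O_i\subset D$ are disjoint open sets with finitely many components.

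Fix $x\in\operatorname{supp}\nu$. For $d\ge3$, removing finitely many segments does not disconnect a connected open set. Hence there are disjoint connected finite unions of segments $\Pi_i\subset D$ such that $\Pi_i$ contains $x_i$ and meets every component of $O_i$.

Segments have zero capacity, so $\varphi_i\in H_0^1(O_i')$, where $O_i'=O_i\setminus\bigcup_{j\ne i}\Pi_j$. The sets $O_i'\cup\Pi_i$ are disjoint, and $\Pi_i$ meets every component of $O_i'$. After shrinking once more, $\operatorname{supp}\varphi_i\cup\Pi_i$ lies in a compact connected subset of $O_i'\cup\Pi_i$. The resulting tuple is accessible. ∎

## 3. Fluctuations of the ground state diffusions

### 3.1. Estimates for one motion

This section does not use (1.4). Let $\|U\|_\infty\le M_0$ and $L=-\Delta+W+U-e(U)$. Write $L[\varphi]$ for its quadratic form, $h$ for its ground state, and $\rho=h^2$. Define $R$ and $A$ as in (1.3), and let $\mathbf P$ be the stationary law of the ground state diffusion. All constants in Section 3 are uniform in $U$.

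**Lemma 3.1.**

(a) *The spectral gap of $L$ is at least $c$, and $\|\varphi-h\|_{\mathcal H}^2\le CL[\varphi]$ for normalized $\varphi\ge0$.*

(b) *$h(x)\le Ce^{-|x|}$, and $\|h\eta\|_{H^1}\le C\|\eta\|_{H^1}$ for $\eta\in H^1$.*

(c) *For $x$ in a fixed compact subset of $D$, we have $h(x)\ge c$, and the law of $(B_{1+s})_{s\ge0}$ under $\mathbb P_x^h$ is at most $C\mathbf P$.*

*Proof.* (a) The eigenvalues are weak-$*$ continuous in $U$, because $\mathcal H$ embeds compactly in $L^2$. The lowest one is simple, so compactness gives the gap. Now use $\|\varphi-h\|_2^2\le2(1-\langle\varphi,h\rangle^2)$ and $L[\varphi-h]=L[\varphi]$.

(b) The function $h=e^{-L}h$ is bounded, and $W+U-e(U)\ge1$ outside a fixed ball. Comparison with $e^{-|x|}$ gives the decay. Testing $Lh=0$ against $h\eta^2$ gives
$$\int|\nabla h|^2\eta^2\le4\int h^2|\nabla\eta|^2+C\int h^2\eta^2.$$

(c) The ground states form a relatively compact set in $L^2(D)$, so Harnack's inequality gives $h\ge c$ on compact sets. For bounded $f\ge0$, the parabolic Harnack inequality gives
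$$e^{-L}(hf)(x)\le C\langle h,e^{-2L}(hf)\rangle=C\langle\rho,f\rangle.\qquad∎$$

Let $\pi$ be the probability measure proportional to $e^{-|x|}dx$. We write $\|\cdot\|_\pi$ and $\|\cdot\|_{\pi\otimes\pi}$ for the corresponding $L^2$ norms. Put $\xi=\mu_\beta-\rho$. For a kernel $k$, put $k\xi(x)=\int k(x,y)\xi(dy)$.

**Lemma 3.2.** *Let $f$ be bounded, and let $w$ be bounded with compact support. The following hold for all $\beta>0$.*

(i) *If $f\ge-M$, then $\mathbf Ee^{-\beta\langle f,\xi\rangle}\le\exp(C_M\beta\|f\|_{-1}^2)$.*

(ii) *If $|f|\le M$, then $\mathbf Ee^{-\beta\langle f,\xi\rangle}\le\exp(C_M\beta\|f\|_\pi^2)$.*

(iii) *$\mathbf E\exp(c\beta\|w*\xi\|_{-1}^2/\|w\|_{-2}^2)\le2$.*

(iv) *For $M,p>0$ there is $\delta>0$ such that $\mathbf E\exp(p\beta\|k\xi\|_\pi^2)\le2$ whenever $|k|\le M$ and $\|k\|_{\pi\otimes\pi}\le\delta$.*

*Proof.* By the Feynman–Kac formula and the spectral theorem,
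$$\frac1\beta\log\mathbf Ee^{-\beta\langle f,\xi\rangle}\le-\inf_{\varphi\ge0,\,\|\varphi\|_2=1}\{L[\varphi]+\langle f,\varphi^2-h^2\rangle\}.\tag{3.1}$$
Write $\eta=\varphi-h$, so that $\varphi^2-h^2=2h\eta+\eta^2$.

(i) If $\|f\|_{-1}\le\delta(M)$, Lemmas 1.6 and 3.1 give
$$\langle f,\eta^2\rangle\ge-\tfrac12L[\varphi],\qquad|\langle f,h\eta\rangle|\le C\|f\|_{-1}L[\varphi]^{1/2}.$$
Otherwise $\langle f,\varphi^2-h^2\rangle\ge-M-C\|f\|_{-1}\ge-C_M\|f\|_{-1}^2$. In both cases (3.1) gives the claim.

(ii) Put
$$\tau(\delta)=\sup\{\|f\eta\|_2:|f|\le1,\ \|f\|_\pi\le\delta,\ \|\eta\|_{\mathcal H}\le1\}.$$
By the compact embedding, $\tau(\delta)\to0$ as $\delta\downarrow0$. Hence $|\langle f,\eta^2\rangle|\le\frac12L[\varphi]$ if $\|f\|_\pi\le\delta(M)$. Also $|\langle f,h\eta\rangle|\le C\|f\|_\pi\|\eta\|_2$. If $\|f\|_\pi>\delta(M)$, use $|\langle f,\xi\rangle|\le2M$.

For the other two parts, let $s(f)$ be the best constant in $|\langle f,\varphi^2-h^2\rangle|\le s(f)L[\varphi]^{1/2}$. By (3.1), $\mathbf Ee^{t\sqrt\beta\langle f,\xi\rangle}\le e^{t^2s(f)^2/4}$. Integration over a Gaussian $t$ yields $\mathbf E\exp(\beta\langle f,\xi\rangle^2/(2s(f)^2))\le\sqrt2$. By Jensen's inequality, for any family $(f_z)$ and measure $\mathfrak n$,
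$$\int s(f_z)^2\,\mathfrak n(dz)\le\tfrac12\quad\Longrightarrow\quad\mathbf E\exp\Big(\beta\int\langle f_z,\xi\rangle^2\,\mathfrak n(dz)\Big)\le2.\tag{3.2}$$

(iii) The identity $\nabla(\varphi^2-h^2)=2\varphi\nabla\eta+2\eta\nabla h$ gives $\|\varphi^2-h^2\|_{W^{1,1}}\le CL[\varphi]^{1/2}$. So $s(f)\le C$ for the real and imaginary parts of $(1+|z|^2)^{1/2}e^{iz\cdot x}$. Apply (3.2) with $\mathfrak n$ proportional to $|\widehat w(z)|^2(1+|z|^2)^{-2}dz$.

(iv) Since $|\langle f,\varphi^2-h^2\rangle|\le2\|f\eta\|_2$, we have $s(k(x,\cdot))\le CM\tau(\|k(x,\cdot)\|_\pi/M)$. This is small in $L^2(\pi)$ when $\delta$ is small. Apply (3.2) with $\mathfrak n=p\pi$. ∎

Replacing $f$ by $tf$ in (i) and (ii) and letting $t\to0$, we obtain
$$\beta\,\mathbf E\langle f,\xi\rangle^2\le C\min\{\|f\|_{-1}^2,\|f\|_\pi^2\}.\tag{3.3}$$

From now on $U=(U_1,\dots,U_N)$, with $\|U_i\|_\infty\le M_0$. The symbols $h,\rho,\xi,A,\mathcal K,\mathbf P,\mathbb P^h$ refer to the corresponding $N$ diffusions. Put $\Xi_I^i=\int_I(\delta_{B^{(i)}_s}-\rho_i)ds$. We identify $w$ with the kernel $w(x-y)$.

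For $i\ne j$, condition on one motion and use (3.3), Lemma 3.2(iii) and Lemma 3.1(c). This gives, for $x\in\operatorname{supp}\nu$,
$$\beta^{-2}\,\mathbb E^h_x\big\langle\Xi^i_{[1,\beta]},(w+k)\Xi^j_{[1,\beta]}\big\rangle^2\le C\big(\|w\|_{-2}^2+\|k\|_{\pi\otimes\pi}^2\big).\tag{3.4}$$

### 3.2. A penalty of finite rank

For the rest of Section 3 and in Section 4 we assume (1.4).

**Proposition 3.3.** *There is a linear map $T\mu=(\sum_i\langle f_{l,i},\mu_i\rangle)_{l\le r}$ into some $\mathbb R^r$, with $f_{l,i}\in C_c(\mathbb R^d)$, such that for all $U$ and $\beta$,*
$$\mathbf E\exp\big(-6\beta\,[Q(\xi)+\tfrac14|T\xi|^2]\big)\le3 .$$

*Proof.* Put $p=6N(N-1)$, and recall that $V=u+b$.

*Step 1: the singular part.* Let $E_j=\{\|u_\varepsilon*\xi_j\|_\infty\le1\}$ and $w=u_{\varepsilon'}-u_\varepsilon$, with $\varepsilon'<\varepsilon$. Since $u\ge0$, on $E_j$ we have
$$p\,w*\xi_j\ge-p\big(u(\mathbb R^d)\|\rho_j\|_\infty+1\big)\ge-M,$$
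where $M$ does not depend on $\varepsilon$ or $\varepsilon'$. By Lemma 3.2(i) and (iii),
$$\mathbf E[e^{-p\beta\langle\xi_i,w*\xi_j\rangle};E_j]\le\mathbf E\exp(C_Mp^2\beta\|w*\xi_j\|_{-1}^2)\le2$$
once $\varepsilon$ is small, because $u\in H^{-2}$. Fix such an $\varepsilon$. By Fatou's lemma, the bound $2$ also holds for $w=u-u_\varepsilon$.

*Step 2: the bounded part.* Write
$$(u_\varepsilon+b)(x-y)=k_0(x,y)+k(x,y),\tag{3.5}$$
where $k_0$ is a finite sum of products of $C_c$ functions. We can make $\|k\|_{\pi\otimes\pi}$ arbitrarily small while keeping $|k|\le2\|u_\varepsilon+b\|_\infty+1$. By Lemma 3.2(ii) and (iv), we may thus arrange that $\mathbf Ee^{-p\beta\langle\xi_i,k\xi_j\rangle}\le2$.

*Step 3: the choice of $T$.* Since $V\ge0$ and $V\rho_j$ is bounded, $Q(\xi)\ge-C_0$. Given $\delta>0$, choose $\vartheta\in C_c$ with $0\le\vartheta\le1$ and $\langle1-\vartheta,\rho_j\rangle\le\delta$ for all $U$. Choose a finite $\delta$-net, in the supremum norm, of the family $\{\vartheta u_\varepsilon(x-\cdot):x\in\mathbb R^d\}$.

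If $|\langle f,\xi_j\rangle|\le\delta$ for $f=\vartheta$ and for all $f$ in the net, then $\|u_\varepsilon*\xi_j\|_\infty\le3\delta(1+\|u_\varepsilon\|_\infty)$. Fix $\delta$ such that this is at most one.

As coordinates of $T$, take large multiples of the integrals of these functions, and of the factors of $k_0$, against each $\mu_j$. Then $\frac14|T\xi|^2\ge C_0$ outside $\bigcap_jE_j$, so that region contributes at most one. Moreover, $\frac14|T\xi|^2\ge\sum_{i<j}|\langle\xi_i,k_0\xi_j\rangle|$ everywhere. On $\bigcap_jE_j$, Hölder's inequality with $N(N-1)$ factors and Steps 1 and 2 give the bound $2$. ∎

### 3.3. The Gaussian limit

Fix this $T$. Put $S=TA$ and $Q_+(\xi)=Q(\xi)+\frac12|T\xi|^2$. Define a finite measure by
$$\mathsf M_\beta[X]=\int\nu(dx)\,h^\otimes(x)\,\mathbb E_x^h\big[X/h^\otimes(B_\beta)\big].$$

**Proposition 3.4.** *The operator $\mathcal K$ is Hilbert–Schmidt, and $1+\mathcal K+S^*S$ is strictly positive. Let $\beta\to\infty$ along a sequence, with potentials that may depend on $\beta$ and converge in $L^\infty$ to $U$. Then, for $F,Y$ as in Theorem 1.4,*
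$$\mathsf M_\beta\big[F(\mu_\beta)Ye^{-\beta Q_+(\xi)}\big]\to\langle\nu,h^\otimes\rangle\|h^\otimes\|_1\,\Lambda\,F(\rho)\,\mathbb E^h[Y],$$
*where the right-hand side is evaluated at $U$ and*
$$\Lambda=\det{}_2(1+\mathcal K+S^*S)^{-1/2}\,e^{-\operatorname{Tr}(S^*S)/2}.$$

*Proof.* We may assume $Y\ge0$. Since $\int h_i^{1/2}\le C$, Hölder's inequality and Lemma 3.1(c) give
$$\mathsf M_\beta[|X|]\le C\,\mathbb E^h[|X|^3]^{1/3},\qquad\beta\ge1.\tag{3.6}$$

*Step 1: linear statistics.* Let $f=(f_1,\dots,f_N)$ be bounded. By perturbation theory, the operator $L_i-\beta^{-1/2}(f_i-\langle f_i,\rho_i\rangle)$ has lowest eigenvalue
$$-\beta^{-1}\langle h_if_i,R_ih_if_i\rangle+O(\beta^{-3/2}).$$
Its gap stays positive and its ground state converges. The Markov property and the spectral theorem therefore give
$$\mathsf M_\beta[Ye^{\sqrt\beta\langle f,\xi\rangle}]\to\langle\nu,h^\otimes\rangle\|h^\otimes\|_1\,\mathbb E^h[Y]\,e^{\|A^*f\|_2^2/2}.\tag{3.7}$$
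More precisely, one first restricts $B_\beta$ to a large ball, so that the terminal function is in $L^2$. The restriction is removed by (3.6), Lemma 3.1 and Lemma 3.2(ii).

Thus the linear statistics of $\sqrt\beta\,\xi$ converge jointly in law to those of $Ag$, where $g$ is white noise on $L^2(D)^N$. In particular, $F(\mu_\beta)\to F(\rho)$ in measure.

*Step 2: the interaction.* Decompose $V=w+k+k_0$ as in (3.5), with $w=u-u_\varepsilon$. Now $\|w\|_{-2}$ and $\|k\|_{\pi\otimes\pi}$ may be taken arbitrarily small. Split $\beta\langle\xi_i,(w+k)\xi_j\rangle$ into four terms, using $\beta\xi=\Xi_{[0,1]}+\Xi_{[1,\beta]}$.

- The term from $[1,\beta]^2$ is controlled by (3.4), which extends to $w$ by Fatou's lemma.
- The term from $[0,1]^2$ tends to zero in probability. Indeed, $K_1<\infty$ almost surely by (1.1) and local finiteness of $V$, and $\mathbb P^h\le C\mathbb P$ up to time one.
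- The two mixed terms have second moment $O(1/\beta)$. This follows from (3.3) and the bound $\mathbb E^h_x|\widehat\Xi^j_{[0,1]}(z)|^2\le C/(1+|z|^2)$, a consequence of (2.3) and $\|\rho_j\|_{W^{1,1}}\le C$.

By (3.6), smallness in probability carries over to $\mathsf M_\beta$.

By Lemma 3.1, $A_i$ is bounded from $L^2$ into $H^1$ and into $W^{1,1}$, and $A_i^*$ is bounded from $L^2(\pi)$ into $L^2$. Hence $\|A_i^*kA_j\|_{\rm HS}\le C\|k\|_{\pi\otimes\pi}$, and
$$\|A_i^*wA_j\|_{\rm HS}^2\le C\int\frac{|\widehat w(z)|^2}{1+|z|^2}\,\|A_j^*e^{iz\cdot}\|_2^2\,dz\le C\|w\|_{-2}^2 .$$
So $\mathcal K$ is a Hilbert–Schmidt limit of the operators built from the kernels $k_0$. Together with Step 1, this shows that $\beta Q_+(\xi)$ converges in law to
$$q=\tfrac12\langle g,\mathcal Kg\rangle+\tfrac12|Sg|^2.$$
The first term is a centered element of the second Wiener chaos, since the diagonal blocks of $\mathcal K$ vanish.

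*Step 3: uniform integrability.* As $V\ge0$ and $V\rho_j$ is bounded,
$$\beta Q_+(\xi)\ge\beta^{-1}\big[Q(\Xi_{[1,\beta]})+\tfrac14|T\Xi_{[1,\beta]}|^2\big]-C.$$
By (3.6), Lemma 3.1(c) and Proposition 3.3, $\mathsf M_\beta[e^{-2\beta Q_+(\xi)}]$ is bounded. The asserted limit follows, with $\Lambda=\mathbb Ee^{-q}<\infty$. Diagonalizing $\mathcal K+S^*S$ shows that all its eigenvalues exceed $-1$ and gives the formula for $\Lambda$. ∎

## 4. Exact asymptotics: Proof of Theorem 1.4

We write the model as a Gaussian mixture of penalized models:
$$\mathbb E[F(\mu_\beta)Ye^{-H_\beta-K_\beta}]=\Big(\frac\beta{2\pi}\Big)^{r/2}\int_{\mathbb R^r}Z_\beta(a)\,da,\tag{4.1}$$
$$Z_\beta(a)=\mathbb E\big[F(\mu_\beta)Ye^{-H_\beta-K_\beta-\beta|T\mu_\beta-a|^2/2}\big].$$
We evaluate the integrand near the compact set $\mathcal A=\{Th^2:h\in\mathfrak M\}$. All degeneracy is then contained in a finite-dimensional integral.

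### 4.1. The mean-field equation

Put $(\mathbf V\rho)_i=\sum_{j\ne i}V\rho_j$, and let $\rho(U)$ be the tuple of ground state densities of $U$. Consider the equation
$$U=\mathbf V\rho(U)+T^*(T\rho(U)-a),\qquad\max_i\|U_i\|_\infty\le M_0.\tag{4.2}$$
For a solution, put $\rho=\rho(U)$ and
$$\Phi=\mathcal E(\rho)+\tfrac12|T\rho-a|^2-N\chi\ \ge0.$$
Expand the quadratic functional $Q(\mu)+\frac12|T\mu-a|^2$ around $\rho$. Its linear term is $\langle U,\xi\rangle$, and $\sum_iJ(\rho_i)=\sum_ie(U_i)-\langle U,\rho\rangle$. The ground state transform therefore gives the identity
$$Z_\beta(a)=e^{-\beta(N\chi+\Phi)}\,\mathsf M_\beta\big[F(\mu_\beta)Ye^{-\beta Q_+(\xi)}\big].\tag{4.3}$$

**Lemma 4.1.** *For $a$ in an open neighborhood $\Omega$ of $\mathcal A$, equation* (4.2) *has exactly one solution. This solution and $\Phi$ are real analytic in $a$. The zero set of $\Phi$ is $\mathcal A$, and $h\mapsto Th^2$ is a bijection from $\mathfrak M$ onto $\mathcal A$.*

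*Proof.* By (4.3) and Proposition 3.4, the asymptotics of $Z_\beta(a)$, for varying $F$, determine $\Phi$ and $\rho$. So there is at most one solution for each $a$.

Every $h\in\mathfrak M$ gives the solution $U=\mathbf Vh^2$ at $a=Th^2$. By (1.2), it lies in the interior of the allowed ball. We apply the analytic implicit function theorem in $(L^\infty)^N$ at this point.

The simple eigenvalue $e(U_i)$ and its eigenfunction $h_i\in L^2$ depend analytically on $U_i$. By the Feynman–Kac formula, so does $e^{-L_i}$ as an operator from $L^2$ to $L^\infty$. Since $h_i=e^{-L_i}h_i$, the map $U\mapsto\rho(U)$ is analytic into $(L^1\cap L^\infty)^N$, and its derivative is $-AA^*$. The operator $\mathbf V$ maps this space boundedly into $(L^\infty)^N$. The linearization of (4.2) is thus
$$1+(\mathbf V+T^*T)AA^*.\tag{4.4}$$

Let $\perp$ denote projection onto $h_i^\perp$. We have
$$R_i(h_if)=\int_0^te^{-sL_i}(h_if)^\perp ds+e^{-tL_i}R_i(h_if).$$
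As maps from $L^\infty$ to $L^2\cap L^\infty$, the first term has norm $O(t)$ and the second is compact. Hence (4.4) is the identity plus a compact operator.

If $f$ lies in its kernel, then $(1+\mathcal K+S^*S)A^*f=0$. Proposition 3.4 gives $A^*f=0$, and hence $f=0$. So (4.4) is invertible. The local analytic solutions agree by uniqueness. The remaining claims follow from uniqueness and the definition of $\Phi$. ∎

### 4.2. Proof of (i) and (ii)

By (4.3) and Proposition 3.4,
$$e^{\beta(N\chi+\Phi(a))}Z_\beta(a)\to c(a)\,F(\rho(a))\,\mathbb E^{h(a)}[Y],\qquad c(a)=\langle\nu,h^\otimes\rangle\|h^\otimes\|_1\Lambda>0.\tag{4.5}$$
This holds along all sequences $\beta_n\to\infty$ and $a_n\to a\in\Omega$. Hence the convergence is locally uniform and the limit is continuous.

Consider the part of (4.1) with $\operatorname{dist}(a,\mathcal A)\ge2\delta$. It is at most a constant times
$$\mathsf P_\beta\big(\operatorname{dist}(T\mu_\beta,\mathcal A)\ge\delta\big)+Z_\beta e^{-\beta\delta^2/4}.$$
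By Theorem 1.2, this is exponentially smaller than $e^{-\beta N\chi}$.

We may therefore insert in (4.1) a cutoff from $C_c(\Omega)$ that equals one near $\mathcal A$, and apply Lemma 1.7. This proves (i), with $c_*=\int c(a)\,\sigma(da)$. It also proves (ii), with $\varpi$ the image of $c(a)\sigma(da)/c_*$ under $a\mapsto h(a)$.

### 4.3. Proof of (iii)

The derivative of $e(U_i)$ is $\rho_i$. Together with (4.2), this gives $\nabla\Phi(a)=a-T\rho(a)$. Differentiating (4.2), we obtain
$$\nabla^2\Phi=1-S(1+\mathcal K+S^*S)^{-1}S^*.$$
The product rule $\det_2((1+X)(1+X'))=\det_2(1+X)\det_2(1+X')e^{-\operatorname{Tr}XX'}$ of [16] now yields
$$\det{}_2(1+\mathcal K)=\Lambda^{-2}\det\nabla^2\Phi.\tag{4.6}$$
Thus $h\in\mathfrak M$ is nondegenerate exactly when $\nabla^2\Phi(Th^2)$ is invertible.

If this holds for all $h$, then $\mathcal A$ is finite. Laplace's method, (4.5) and (4.6) give $\theta=m=0$ and the stated weights. If it fails at $a_0\in\mathcal A$, substitute $a=a_0+z/\sqrt\beta$. Fatou's lemma shows that $\beta^{r/2}\int e^{-\beta\Phi}da$, taken over a neighborhood of $a_0$, tends to infinity. Hence $(\theta,m)\ne(0,0)$. ∎

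## 5. Stronger singularities: Proof of Theorem 1.5

Here $d\ge4$, so $\lambda=0$. Fix $h\in\mathfrak M$, write $\Xi=\Xi_{[1,\beta]}$, and put $X_\beta=\beta^{-1}Q(\Xi)$.

For distinct starting points we have $\mathbb E_xK_1<\infty$, by the estimate on spherical averages in Section 1.5. Choose a set $\mathcal X$ of positive $\nu$-measure on which this mean is bounded. By Lemma 3.1(c), $\mathbb E_x^h|\beta Q(\xi)-X_\beta|\le C$ for $x\in\mathcal X$.

Let $L^2(\pi)^*$ be the space of signed densities that define bounded functionals on $L^2(\pi)$. It embeds in $L^2$. The operator $V$ is compact from $L^2(\pi)^*$ to $L^2(\pi)$, because $\|u-u_\varepsilon\|_1\to0$ and bounded kernels are Hilbert–Schmidt. By (3.3), the densities $\beta^{-1/2}\mathbb E_x^h\Xi^i$ are bounded in $L^2(\pi)^*$. Hence $|\mathbb E_x^hX_\beta|\le C$.

The ground state transform, the boundedness of $h$, the inequality $e^{-y}\ge e^{y_-}-1$ and Jensen's inequality now give
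$$e^{\beta N\chi}Z_\beta\ge c\int_{\mathcal X}\nu(dx)\,\mathbb E_x^he^{-\beta Q(\xi)}\ge c\int_{\mathcal X}\nu(dx)\,\big(e^{\frac12\mathbb E_x^h|X_\beta|-C}-1\big).\tag{5.1}$$
It remains to bound $\mathbb E_x^h|X_\beta|$ from below.

### 5.1. Proof of (i)

We first show that
$$\liminf_{\beta\to\infty}\mathbb E_x^h|X_\beta|\ge c\,\|\mathcal K_h\|_{\rm HS}.\tag{5.2}$$
Take finitely many bounded functions $f_{i,l}$. Let $P=\bigoplus_iP_i$, where $P_i$ projects onto the span of the $A_i^*f_{i,l}$. Let $Y=\prod_iY_i$, where $Y_i$ is a bounded continuous function of the variables $\beta^{-1/2}\langle f_{i,l},\Xi^i\rangle$.

The proof of (3.7), with terminal function $h^\otimes$, gives the same Gaussian limit under $\mathbb P_x^h$. Write $\widetilde Y_i$ for $Y_i$ evaluated at this limit. By (3.3) and the Cauchy–Schwarz inequality, the densities $\beta^{-1/2}\mathbb E_x^h[Y_i\Xi^i]$ are bounded in $L^2(\pi)^*$. They converge weakly to $A_i\mathbb E[\widetilde Y_iP_ig_i]$. Independence and compactness of $V$ imply
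$$\mathbb E_x^h[YX_\beta]\to\mathbb E[\widetilde Yq_P],\qquad q_P=\tfrac12\langle g,P\mathcal K_hPg\rangle.$$

Finite sums of such products, with supremum norm at most one, approximate the sign of $q_P$. Thus $\liminf\mathbb E^h_x|X_\beta|\ge\mathbb E|q_P|$. The $L^1$ and $L^2$ norms are equivalent on the second Wiener chaos, so $\mathbb E|q_P|\ge c\|P\mathcal K_hP\|_{\rm HS}$. Since the functions $A_i^*f$ are dense in $h_i^\perp$, (5.2) follows.

Suppose now that $\mathcal K_h$ is Hilbert–Schmidt. Let $0\le\vartheta\in C_c^\infty(D)$ equal one on a ball. By Lemma 3.1, multiplication by $\vartheta/h_j$ is bounded from $H^1$ to $\mathcal H$. Hence $\vartheta(1-\Delta)^{-1/2}$ equals $A_j$ times a bounded operator, plus a rank-one operator with range spanned by $\rho_j$. Therefore $(1-\Delta)^{-1/2}\vartheta V\vartheta(1-\Delta)^{-1/2}$ is Hilbert–Schmidt. Its squared norm is
$$\iint V(dz)V(dz')\iint\vartheta(y)\vartheta(y')\vartheta(y-z)\vartheta(y'-z')\,G(y-y')\,G(y-y'-z+z')\,dy\,dy'.$$
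For small $z,z'$, the inner integral is at least $c\,G*G(z-z')$. So the restriction of $V$ to a small ball lies in $H^{-2}$, which gives (1.4).

If (1.4) fails, the right-hand side of (5.2) is therefore infinite. Part (i) follows from (5.1), Fatou's lemma and Theorem 1.4.

### 5.2. Proof of (ii)

Here $d\ge5$. Put
$$\varepsilon=\beta^{-2/(d-4)},\qquad s_\beta=\beta\varepsilon^{d-\gamma}=\varepsilon^{(d+4-2\gamma)/2}=\beta^{(2\gamma-d-4)/(d-4)}.$$
Split $X_\beta=X'+X''$ according to $v=v1_{(\varepsilon,\infty)}+v1_{[0,\varepsilon]}$. Since $\|u1_{\{|\cdot|>\varepsilon\}}\|_{-2}\le Cs_\beta$, (3.4) gives $\mathbb E_x^h(X')^2\le Cs_\beta^2$.

For small $\delta>0$, let $E$ be the event that $|B_s^{(1)}-B^{(2)}_t|\le\delta\varepsilon$ for some $s,t\in[1,\beta]$. Cover $[1,\beta]$ by intervals of length $(\delta\varepsilon)^2$. By Lemma 3.1, the law of the $i$th path on any one of them is at most a constant times Wiener measure with initial density $h_i$. As $h_i$ is bounded and integrable, two such pieces come within distance $\delta\varepsilon$ with probability at most $C(\delta\varepsilon)^d$. Hence
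$$\mathbb P_x^h(E)\le C\beta^2(\delta\varepsilon)^{d-4}=C\delta^{d-4}.$$

The centering terms in $X''$ are bounded by $Cs_\beta$. Therefore
$$X''\ge\frac1\beta\int_1^\beta\!\!\int_1^\beta(v1_{[0,\delta\varepsilon]})(|B_s^{(1)}-B_t^{(2)}|)\,ds\,dt-Cs_\beta .$$
The first term vanishes off $E$. Its mean is at least $c\delta^{d-\gamma}s_\beta$, since at large times both densities are bounded below on a fixed ball. By the Cauchy–Schwarz inequality,
$$\mathbb E_x^h|X_\beta|\ge\mathbb E_x^h[X_\beta;E]\ge s_\beta\big(c\delta^{d-\gamma}-C\delta^{d-4}-C\delta^{(d-4)/2}\big),$$
uniformly in $x\in\mathcal X$. Since $d-\gamma<(d-4)/2$, the bracket is positive for small $\delta$. Inserting this in (5.1) completes the proof. ∎
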